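\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\title{The possible dimensions of the span \\ of best approximations to a real matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}[1]{{#1}^\intercal}

\begin{document}

\maketitle

\begin{abstract}
Let $R(\Theta)$ be the dimension of the subspace spanned by all sufficiently large best approximation vectors of a real $n\times m$ matrix $\Theta$. We find all the values of $R$ on totally irrational matrices, and all its values on matrices with Diophantine exponent $m/n$. The second list depends on $\gcd(m,n)$. Its least element is attained by badly approximable matrices with linearly independent entries, and we compute the Hausdorff dimension of the set of such matrices. In particular, there are $2\times2$ matrices with linearly independent entries and $R(\Theta)=2$, which answers a question of Moshchevitin.
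\end{abstract}

\section{Introduction}

Let $\Theta$ be a real matrix with $n$ rows and $m$ columns, where $d=m+n\geq3$. For $\vec z=(\vec x,\vec y)\in\Z^m\oplus\Z^n$ put
\[ X(\vec z)=|\vec x|,\qquad Y(\vec z)=|\Theta\vec x-\vec y|, \]
where $|\cdot|$ is the sup-norm. We always assume that $\Theta$ is \emph{totally irrational}, that is, the subspace
\[ L_\Theta=\{(\vec x,\Theta\vec x)\mid\vec x\in\R^m\} \]
contains no nonzero integer point and lies in no rational hyperplane. We call $\Theta$ \emph{independent} if it has the stronger property that its $mn$ entries, together with $1$, are linearly independent over $\Q$.

\begin{definition}
A point $\vec z\in\Z^d$ with $X(\vec z)>0$ is a \emph{best approximation} if there is no $\vec z'\in\Z^d$ with $0<X(\vec z')\leq X(\vec z)$, $Y(\vec z')\leq Y(\vec z)$ and $(X(\vec z'),Y(\vec z'))\neq(X(\vec z),Y(\vec z))$. We denote by $R(\Theta)$ the dimension of the smallest subspace that contains all but finitely many best approximations.
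\end{definition}

For an independent matrix these points form, up to sign, the usual sequence of best approximations. They need not span $\R^d$, and the case $R(\Theta)<d$ is known as \emph{degeneracy of dimension}. We determine how far the dimension can drop, both in general and for matrices that admit no unusually good approximations.

\begin{definition}
The \emph{Diophantine exponent} $\omega(\Theta)$ is the supremum of those $\gamma$ for which $Y(\vec z)\leq X(\vec z)^{-\gamma}$ has infinitely many solutions. The matrix is \emph{badly approximable} if $X(\vec z)^mY(\vec z)^n$ is bounded away from zero for $X(\vec z)>0$.
\end{definition}

Dirichlet's theorem gives $\omega(\Theta)\geq m/n$. Equality holds for almost all matrices, and for all badly approximable ones.

Section \ref{sec:known} surveys earlier work and states Moshchevitin's question. Our results are formulated in Section \ref{sec:main}. In Section \ref{sec:minima} we restate the problem in terms of successive minima, and Section \ref{sec:proofs} contains the proofs.

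\section{Known results} \label{sec:known}

\subsection{One row or one column}

If $m=1$, then $R(\Theta)=d$. If $n=1$, then $R(\Theta)\geq3$, a fact going back to V.~Jarn\'{\i}k. N.~G.~Moshchevitin discovered that for $n=1$ the value $3$ is attained for every $m\geq2$ (see \cite{mosh_degenerate}). The Hausdorff and packing dimensions of the set of such linear forms were found by J.~Schleischitz \cite{schleischitz_metrical}.

\subsection{General matrices}

The following facts are proved in \cite{mosh_survey} and listed in \cite[Section 3]{mosh_irrational}. For $m\geq2$ there are independent matrices with $R(\Theta)=3$, except when $m=n=2$, where this value is impossible. If $2\leq m<n$, there are independent matrices with $R(\Theta)=2$. If $m>n$, then $R(\Theta)\geq3$.

This leaves the value $2$ undecided for square matrices. Moshchevitin asked in \cite[Section 2.2]{mosh_problems}, and again in \cite[Section 3]{mosh_irrational}, whether it can occur for $m=n=2$.

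More is known when $L_\Theta$ is \emph{completely irrational}, that is, meets every rational $n$-dimensional subspace trivially. V.~Neckrasov \cite{neckrasov} proved that then $R(\Theta)\geq n+1$. Moshchevitin \cite{mosh_irrational} showed that for $m,n\geq2$ the least value in this class is $n+2$ if $n\leq m$, and $n+1$ if $n>m$. His examples are obtained by adding random columns to a strongly singular matrix, so they have $\omega(\Theta)>m/n$. Lower bounds for $\omega(\Theta)$ arising from linear dependence of best approximations are studied in \cite{schleischitz_siegel}.

\section{Main results} \label{sec:main}

Set
\[ g=\gcd(m,n),\qquad a=m/g,\qquad b=n/g,\qquad d_0=a+b. \]

\begin{theorem} \label{t:bad}
The set of independent badly approximable $n\times m$ matrices with $R(\Theta)=d_0$ has Hausdorff dimension $mn-a(n-b)$.
\end{theorem}

For square matrices $d_0=2$, so Moshchevitin's question has a positive answer in every size.

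\begin{corollary}
For each $n\geq2$ there are independent $n\times n$ matrices with $R(\Theta)=2$. The badly approximable ones form a set of Hausdorff dimension $n^2-n+1$.
\end{corollary}

For $n=2$ an example can be checked by hand. Let
\[ \Theta=\varepsilon\begin{pmatrix}1&\sqrt3\\ \sqrt2&\sqrt6\end{pmatrix},\qquad\varepsilon=\frac1{5\sqrt5}\,. \]
This matrix is independent. For $t\geq2$, Minkowski's theorem gives a nonzero $\vec x\in\Z^2$ with $|x_1|\leq t$ and $|x_1+\sqrt3x_2|\leq\sqrt3/t$. Then $|\vec x|\leq t$ and $Y(\vec x,\vec 0)\leq\sqrt6\,\varepsilon/t<0.22/t$. On the other hand, if $\vec y\neq\vec 0$, $|\vec x|\leq t$ and $Y(\vec z)\leq1/2$, then $|\vec y|\leq2|\Theta\vec x|\leq0.7t$, and
\[ Y(\vec z)\geq\frac{|y_2-\sqrt2y_1|}{1+\sqrt2}\geq\frac1{(1+\sqrt2)^2|\vec y|}>\frac{0.24}t\,. \]
Hence every best approximation with $|\vec x|\geq2$ lies in the plane $\vec y=\vec 0$.

The next theorem shows that $d_0$ is the least value compatible with $\omega(\Theta)=m/n$, and gives all the others.

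\begin{theorem} \label{t:exponent}
A matrix with $\omega(\Theta)=m/n$ and $R(\Theta)=r$ exists if and only if
\begin{equation} \label{eq:spectrum}
r=d_0\qquad\text{or}\qquad d_0+1+\lceil n/m\rceil\leq r\leq d.
\end{equation}
\end{theorem}

Thus degeneracy of dimension forces $\omega(\Theta)>m/n$ precisely when $m$ and $n$ are coprime. Otherwise the list \eqref{eq:spectrum} has a gap after its first element. For $m=n$ it reads $2,4,5,\ldots,2n$. We do not decide here which of the values $r>d_0$ are attained by badly approximable matrices.

Finally, we complete the list of values when the exponent is unrestricted.

\begin{theorem} \label{t:all}
Let $m\geq2$. The set of values of $R(\Theta)$ on totally irrational $n\times m$ matrices is
\[ \begin{cases}
\{3,4,\ldots,d\}, & \text{if } m>n,\\
\{2,4\}, & \text{if } m=n=2,\\
\{2,3,\ldots,d\} & \text{otherwise.}
\end{cases} \]
\end{theorem}

\section{Successive minima} \label{sec:minima}

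We use the parametric geometry of numbers of W.~M.~Schmidt and L.~Summerer \cite{schmidt_summerer}. By a \emph{$(k,l)$-lattice} we mean a lattice $\Gamma$ of full rank in $\R^k\times\R^l$. Whatever $k$ and $l$ are, we use the norms
\[ \|(\vec u,\vec v)\|_s=\max\big(e^{-ns}|\vec u|,\ e^{ms}|\vec v|\big),\qquad s\geq0, \]
and write $\phi_p(\Gamma,s)$ for the logarithm of the $p$-th successive minimum. The same notation applies to sublattices of smaller rank. All these functions are Lipschitz in $s$ with constant $d$.

The subspace $H=\R^k\times\{\vec 0\}$ is called \emph{horizontal}. A subspace is \emph{rational} if it is spanned by lattice points. The lattice is \emph{totally irrational} if $H$ contains no nonzero lattice point and lies in no rational hyperplane.

If $T$ is an invertible linear map with $TH=H$, then $\|T\vec w\|_s\asymp\|\vec w\|_s$ uniformly in $s\geq0$. In this case we call $\Gamma$ and $T\Gamma$ \emph{equivalent}. To a matrix $\Theta$ we attach the $(m,n)$-lattice
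\[ \La_\Theta=\{(\vec x,\Theta\vec x-\vec y)\mid(\vec x,\vec y)\in\Z^d\}. \]
We identify its points with the points $(\vec x,\vec y)$ of $\Z^d$, so that $H$ corresponds to $L_\Theta$. Every $(m,n)$-lattice is equivalent to some $\La_\Theta$. Indeed, some $n$ vectors of a basis span a complement to $H$, and in that basis $H$ is the graph of a matrix.

By Minkowski's theorem, $\phi_1(\La_\Theta,s)\leq0$. As is well known, $\omega(\Theta)=m/n$ if and only if $\phi_1(\La_\Theta,s)=o(s)$, and $\Theta$ is badly approximable if and only if $\phi_1(\La_\Theta,s)$ is bounded.

Let $V_\Theta$ be the smallest subspace containing all but finitely many best approximations. It is rational, and it has two properties which we use repeatedly.
\begin{itemize}
\item[(A)] For every large $s$, some $\|\cdot\|_s$-shortest nonzero vector of $\La_\Theta$ lies in $V_\Theta$.
\item[(B)] If for all large $s$ a subspace $W$ contains all the shortest vectors of $\La_\Theta\cap V_\Theta$, then $W\supseteq V_\Theta$.
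\end{itemize}
For (A), a shortest vector can be replaced by a best approximation without increasing $X$ or $Y$, and this best approximation has $Y\leq e^{-ms}$. For (B), a best approximation is a shortest vector at the moment when $e^{-ns}X=e^{ms}Y$, and this moment tends to infinity with $X$.

Now fix an $(m,n)$-lattice $\La$ and a rational subspace $V$. We say that $V$ has \emph{type} $(k,l)$ if $\dim(V\cap H)=k$ and $\dim V=k+l$. In the next three lemmas we write $\phi_p(s)$ for $\phi_p(\La\cap V,s)$. The first two are standard (cf.\ \cite{schmidt_summerer}, \cite{DFSU}).

\begin{lemma} \label{l:height}
Let $V$ have type $(k,l)$. For each rational $W\subseteq V$ of dimension $p\geq1$ there is a function
\[ h_W(s)=\max_{0\leq j\leq k}\big(c_j+(pm-jd)s\big),\qquad c_j\in\R\cup\{-\infty\}, \]
such that
\[ \sum_{i=1}^p\phi_i(\La\cap W,s)=h_W(s)+O(1), \]
uniformly in $W$ and $s$. For every $C$, only finitely many $W$ satisfy $h_W(0)\leq C$. Moreover, $h_V(s)=(lm-kn)s+O(1)$.
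\end{lemma}

\begin{proof}
Identify $V$ with $\R^k\times\R^l$ so that $V\cap H$ becomes the horizontal subspace. This changes the norms $\|\cdot\|_s$ by bounded factors. Take the exterior product of a basis of $\La\cap W$, and let $e^{c_j}$ be the largest absolute value of its coordinates with exactly $j$ horizontal indices. Multiplying horizontal coordinates by $e^{-ns}$ and the others by $e^{ms}$ multiplies such a coordinate by $e^{(pm-jd)s}$. The formula now follows from Minkowski's second theorem. Finiteness holds because the exterior products lie in a discrete set. For $W=V$ only $j=k$ occurs.
\end{proof}

\begin{lemma} \label{l:gap}
If $\phi_p<\phi_{p+1}$ on an interval, then the $p$-dimensional space spanned by the vectors $\vec w\in\La\cap V$ with $\|\vec w\|_s\leq e^{\phi_p(s)}$ is constant on this interval.
\end{lemma}

\begin{proof}
By continuity, this space is locally constant.
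\end{proof}

The next lemma lets us read off information about the type of $V$ from the first minimum alone. We use it both to exclude values of $R(\Theta)$ and to compute $R(\Theta)$ in our examples.

\begin{lemma} \label{l:slope}
Let $V$ have type $(k,l)$. Let $I_\nu$ be intervals with lengths $|I_\nu|\to\infty$, and let $\ell_\nu$ be affine functions with a common slope $\sigma$. Suppose that $\phi_1=\ell_\nu+o(|I_\nu|)$ uniformly on $I_\nu$. Then
\[ \sigma=m-\frac jp\,d\qquad\text{for some integers}\quad 0\leq j\leq k,\quad 1\leq p\leq k+l. \]
Moreover, along a subsequence, $\phi_p=\ell_\nu+o(|I_\nu|)$ uniformly on $I_\nu$.
\end{lemma}

\begin{proof}
Transfer the functions $\min\big(1,(\phi_i-\ell_\nu)/|I_\nu|\big)$ from $I_\nu$ to $[0,1]$ by an affine change of variable. They are uniformly bounded and uniformly Lipschitz. Along a subsequence they therefore converge uniformly to functions $0=G_1\leq\ldots\leq G_{k+l}$. Let $p$ be the largest index with $G_p\equiv0$.

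If $p<k+l$, then $G_{p+1}>0$ on some closed subinterval of $[0,1]$. By Lemmas \ref{l:gap} and \ref{l:height}, there are $p$-dimensional rational spaces $W_\nu$ with
\[ h_{W_\nu}=p\,\ell_\nu+o(|I_\nu|) \]
on subintervals of $I_\nu$ of length $\gg|I_\nu|$. If $p=k+l$, the same holds with $W_\nu=V$. The function $h_{W_\nu}$ has at most $k+1$ linear pieces, so one of them occupies a part of length $\gg|I_\nu|$ of that subinterval. Its slope is $p\sigma+o(1)$ and belongs to the finite set $\{pm-jd\mid0\leq j\leq k\}$. Hence $p\sigma$ belongs to this set.
\end{proof}

We also need three published results. The first is the realization theorem of T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski \cite[Theorem 4.2]{DFSU}, which we state after a linear change of variables.

\begin{proposition} \label{prop:DFSU}
Let $k,l\geq1$ and $r=k+l$. Let $P_1\leq\ldots\leq P_r$ be continuous piecewise linear functions on $[0,\infty)$ which vanish at $0$, have slopes in $[0,1]$, and satisfy $P_1(t)+\ldots+P_r(t)=lt$. Suppose that $P_1+\ldots+P_p$ is convex with integer slopes on every interval where $P_p<P_{p+1}$. Then there is a $(k,l)$-lattice $\Gamma$ with
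\[ \phi_p(\Gamma,s)=P_p(ds)-ns+O(1),\qquad p=1,\ldots,r. \]
\end{proposition}

The second is Schmidt's theorem \cite{schmidt_bad} that the badly approximable matrices of any given size form a set of full Hausdorff dimension.

The third concerns the maps $D_s(\vec u,\vec v)=(e^{-ns}\vec u,e^{ms}\vec v)$ of $\R^m\times\R^n$. As $s\to\infty$, the lattices $D_s\La_\Theta$ with $\Theta\in[0,1]^{mn}$ become equidistributed in the space of unimodular lattices (see \cite[Section 2.2]{kleinbock_margulis}). We need only the following consequence, which is in the spirit of Davenport's approximation argument \cite{davenport}.

\begin{corollary} \label{cor:davenport}
For every unimodular $(m,n)$-lattice $\La$ there are maps $T$ arbitrarily close to the identity such that $TH=H$ and $T\La=D_{s_0}\La_\Theta$ for some $\Theta$ and $s_0\geq0$.
\end{corollary}

\begin{proof}
By equidistribution, $Q\La=D_{s_0}\La_{\Theta'}$ for some $\Theta'$, some $s_0\geq0$ and some $Q$ close to the identity. Write $Q=UT$, where $TH=H$, $U(\vec u,\vec v)=(\vec u,\vec v+\Xi\vec u)$, and both factors are close to the identity. Then $T\La=D_{s_0}\La_\Theta$ with $\Theta=\Theta'-e^{-ds_0}\Xi$.
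\end{proof}

\section{Proof of Theorems \ref{t:bad}, \ref{t:exponent}, \ref{t:all}} \label{sec:proofs}

\subsection{Restrictions on the type}

Let $(k,l)$ be the type of $V_\Theta$, and write $\phi_p(s)=\phi_p(\La_\Theta\cap V_\Theta,s)$. By (A),
\begin{equation} \label{eq:first_minimum}
\phi_1(s)=\phi_1(\La_\Theta,s)\leq0\qquad\text{for all large }s.
\end{equation}
Hence $k\geq1$. By total irrationality, $l\geq1$, and $k=m$ is possible only if $V_\Theta=\R^d$.

\begin{proposition} \label{prop:type}
If $\omega(\Theta)=m/n$, then either $(k,l)=(a,b)$, or $k\geq a+1$ and $l\geq kb/a$. In particular, $r=R(\Theta)$ satisfies \eqref{eq:spectrum}.
\end{proposition}

\begin{proof}
By \eqref{eq:first_minimum} we have $\phi_1(s)=o(s)$. So Lemma \ref{l:height} gives $lm-kn\geq0$, that is, $l\geq kb/a$.

Take any sequence $s_\nu\to\infty$, and apply Lemma \ref{l:slope} with $I_\nu=[s_\nu,2s_\nu]$ and $\ell_\nu=0$. We get $pm=jd$, so $(j,p)$ is a positive integer multiple of $(a,d_0)$. Hence $k\geq a$.

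Suppose that $k=a$. Then necessarily $p=d_0$. Since the sequence $s_\nu$ was arbitrary, $\phi_{d_0}(s)=o(s)$. Assume that $k+l>d_0$. For every rational $W\subseteq V_\Theta$ of dimension $d_0+1$, all slopes of $h_W$ are at least $(d_0+1)m-ad=m$. Thus $h_W(s)\geq ms-O(1)$ uniformly in $W$. Taking for $W$ the span of vectors realizing the first $d_0+1$ minima, we get
\[ (d_0+1)\,\phi_{d_0+1}(s)\geq ms-O(1). \]
So $\phi_{d_0}(s)<\phi_{d_0+1}(s)$ for all large $s$. By Lemma \ref{l:gap}, the shortest vectors eventually stay in one subspace of dimension $d_0$, contrary to (B). Therefore $l=b$.

If $k\geq a+1$, then $l\geq b+\lceil b/a\rceil$, and so $r\geq d_0+1+\lceil n/m\rceil$.
\end{proof}

The restrictions in Theorem \ref{t:all} are known (see Section \ref{sec:known}). We include a proof that covers all totally irrational matrices.

\begin{proposition} \label{prop:line}
If $k=1$, then $m\leq n$. If $k=1$ and $m=n$, then $R(\Theta)=2$.
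\end{proposition}

\begin{proof}
Since $\dim V_\Theta\geq2$, Lemma \ref{l:gap} and (B) show that $\phi_1(s)=\phi_2(s)$ for arbitrarily large $s$. At such a moment, any two independent shortest vectors span a plane $W$ with $h_W(s)\leq O(1)$, by \eqref{eq:first_minimum}. All slopes of $h_W$ are at least $m-n$, and $h_W(0)$ is bounded below. Hence $m\leq n$.

Let $m=n$. Then $h_W$ is nondecreasing, so only finitely many planes $W$ arise. A plane that arises for arbitrarily large $s$ has bounded $h_W$, and therefore contains the line $V_\Theta\cap H$. This line is not rational, so there is only one such plane $W_0$. Between the moments when $\phi_1=\phi_2$ the shortest vector is constant up to sign, and it is still shortest at these moments. Thus all shortest vectors eventually lie in $W_0$, and $V_\Theta=W_0$ by (B).
\end{proof}

\subsection{Badly approximable matrices}

We now prove Theorem \ref{t:bad}. For a rational subspace $V\subseteq\R^d$ of dimension $d_0$, set
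\[ \cM(V)=\{\Theta\mid\dim(L_\Theta\cap V)=a\}. \]
Choosing first $L_\Theta\cap V$ and then $L_\Theta$, we see that $\cM(V)$, if nonempty, is an analytic manifold of dimension
\[ \Delta=ab+(m-a)n=mn-a(n-b). \]
By Proposition \ref{prop:type}, the set in Theorem \ref{t:bad} is covered by countably many such manifolds. This gives the upper bound.

If $g=1$, the lower bound follows from Schmidt's theorem and Proposition \ref{prop:type}, since the matrices that are not independent lie in countably many hyperplanes. Let $g\geq2$, and consider the matrices
\[ \Theta_0=\begin{pmatrix}A&C\\0&B\end{pmatrix}, \]
where $A$ is a badly approximable $b\times a$ matrix, $C$ is arbitrary, and $B$ is an $(n-b)\times(m-a)$ matrix with $\phi_1(\La_B,s)\geq\ln c$ for all $s\geq0$. The last condition holds for some $c>0$ if and only if $B$ is badly approximable, because $(m-a):(n-b)=m:n$. Fix $0<\eta<1$. By Schmidt's theorem and the product inequality for Hausdorff dimension, we can fix $c>0$ so small that these $\Theta_0$ form a set of dimension greater than $\Delta-\eta$.

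Let $V_0=\R^a\times\R^b$ be the coordinate subspace corresponding to $A$. Multiply the other $d-d_0$ coordinates of $\La_{\Theta_0}$ by $N$, and then multiply the whole lattice by $\tau=N^{-(d-d_0)/d}$. Here $N$ is fixed so that $Nc>4$ and $2\tau<1$. We obtain a unimodular lattice $\La$. For all $s\geq0$, its vectors outside $V_0$ have norm at least $\tau Nc>4\tau$. The first minimum of $\La\cap V_0=\tau\La_A$ is bounded away from zero, and by Minkowski's theorem it is at most $\tau$.

Apply Corollary \ref{cor:davenport}, with $T$ so close to the identity that it changes the Euclidean norm and all the norms $\|\cdot\|_s$ by factors between $1/2$ and $2$. The resulting matrix $\Theta$ is badly approximable. For $s\geq s_0$, all shortest vectors of $\La_\Theta$ lie in the image of $V_0$. So $R(\Theta)\leq d_0$, and Proposition \ref{prop:type} gives equality.

The lattices $\La_{\Theta_0}$ and $\La_\Theta$ are equivalent. In integer coordinates the equivalence is given by some $S\in\mathrm{GL}_d(\Z)$ with $L_\Theta=SL_{\Theta_0}$. There are only countably many $S$, and each acts on the Grassmannian as a diffeomorphism. Hence, for one of them, the matrices $\Theta$ obtained form a subset of $\cM(V)$, $V=SV_0$, of dimension greater than $\Delta-\eta>\Delta-1$.

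It remains to show that the matrices in $\cM(V)$ which are not independent form a set of dimension at most $\Delta-1$. Let $\pi(\vec x,\vec y)=\vec x$. We claim first that
\begin{equation} \label{eq:projection}
\dim\pi(V)>a.
\end{equation}
Clearly $\dim\pi(V)\geq a$. If equality holds, then $V\cap\Z^d$ has a basis consisting of $b$ vectors $(\vec 0,\vec y_i)$ and $a$ vectors with independent projections $\vec x_i$. Consider the exterior product of the corresponding vectors of $\La_\Theta$. Its component in $\wedge^a\R^m\otimes\wedge^b\R^n$ is the nonzero integer tensor
\[ \pm(\vec x_1\wedge\ldots\wedge\vec x_a)\otimes(\vec y_1\wedge\ldots\wedge\vec y_b). \]
This component is fixed by $D_{s_0}$, since $na=mb$. But the covolume of $T(\La\cap V_0)$ is at most $(2\tau)^{d_0}<1$. This contradiction proves \eqref{eq:projection}.

Now suppose that an affine function $\Theta\mapsto\operatorname{trace}(E\Theta)+c'$ vanishes on a nonempty open subset of $\cM(V)$. We stay in this subset if we add to $\Theta$ a small matrix that vanishes on $\pi(L_\Theta\cap V)$. Hence the columns of $E$ lie in $\pi(L_\Theta\cap V)$. As $\Theta$ varies, this space runs through an open set of $a$-dimensional subspaces of $\pi(V)$. By \eqref{eq:projection} these subspaces have zero intersection, so $E=0$. By analyticity, each hyperplane therefore meets $\cM(V)$ in a set of dimension at most $\Delta-1$. Removing the countably many rational hyperplanes and letting $\eta\to0$, we obtain Theorem \ref{t:bad}. \qed

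\subsection{Embedding a lattice}

The remaining examples come from a lattice of smaller dimension by adding random generators. This device is due to Moshchevitin \cite[Lemmas 3, 4]{mosh_irrational}, who adds random columns to a matrix. The version below also allows $l<n$.

\begin{proposition} \label{prop:embed}
Let $1\leq k<m$ and $1\leq l\leq n$, or let $(k,l)=(m,n)$. Let $\Gamma$ be a totally irrational $(k,l)$-lattice with
\begin{equation} \label{eq:series}
\sum_{s=1}^\infty e^{d\phi_1(\Gamma,s)}<\infty.
\end{equation}
Then there are a totally irrational $n\times m$ matrix $\Theta$, a rational subspace $V$ of type $(k,l)$, and a linear isomorphism $\R^k\times\R^l\to V$ with the following properties. The isomorphism takes $\Gamma$ onto $\La_\Theta\cap V$, takes the horizontal subspace onto $V\cap H$, and changes the norms $\|\cdot\|_s$ by bounded factors. For large $s$, all shortest vectors of $\La_\Theta$ lie in $V$. In particular, $V_\Theta\subseteq V$.
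\end{proposition}

\begin{proof}
The case $(k,l)=(m,n)$ is trivial, so let $r=k+l<d$. Place $\Gamma$ in the coordinate subspace $V=\R^k\times\R^l$ of $\R^m\times\R^n$. Let $\vec e_1,\ldots,\vec e_{d-r}$ be the remaining coordinate vectors. Since $k<m$, we may assume that $\vec e_1$ is horizontal. Choose $\vec u_i$ independently and uniformly in the cubes $|\vec u_i-\vec e_i|\leq1/(2d)$, and put
\[ \La=\Gamma+\Z\vec u_1+\ldots+\Z\vec u_{d-r}. \]
This is a lattice with $\La\cap V=\Gamma$.

For a nonzero $\vec q\in\Z^{d-r}$, the random vector $\sum q_i\vec u_i$ has density $O(|\vec q|^{-d})$ and lies within distance $|\vec q|/2$ of $\sum q_i\vec e_i$. Any cube of side $|\vec q|$ contains $O(|\vec q|^r)$ points of $\Gamma$. So, at a point at distance $\rho$ from $V$, the sum of the densities of all the random points of $\La\setminus\Gamma$ is
\[ \ll\sum_{\substack{\vec q\neq\vec 0\\ 2\rho/3\leq|\vec q|\leq2\rho}}|\vec q|^{r-d}\ll1. \]
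Consequently, a measurable set meets $\La\setminus\Gamma$ with probability at most a constant times its volume. The box $\|\vec w\|_s\leq Ke^{\phi_1(\Gamma,s)}$ has volume $(2K)^de^{d\phi_1(\Gamma,s)}$. By \eqref{eq:series} and the Borel--Cantelli lemma, applied for $K=1,2,\ldots$, almost surely
\begin{equation} \label{eq:outside}
\min_{\vec w\in\La\setminus\Gamma}\ln\|\vec w\|_s-\phi_1(\Gamma,s)\to\infty
\end{equation}
along the integers. By the Lipschitz property, the same holds for real $s\to\infty$.

Almost surely $\La$ is also totally irrational. Indeed, $H$ has volume zero, so almost surely it misses $\La\setminus\Gamma$. A rational hyperplane containing $H$ must contain $V$, because $\Gamma$ is totally irrational. It then yields an integer relation among the coordinates of $\vec e_1$ in the basis $\vec u_1,\ldots,\vec u_{d-r}$ of $\R^d/V$. Each such relation has probability zero.

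Finally, pass to an equivalent lattice $\La_\Theta$. This preserves \eqref{eq:outside}.
\end{proof}

\subsection{Matrices with exponent $m/n$}

We now prove Theorem \ref{t:exponent}. Necessity is Proposition \ref{prop:type}, and the value $d_0$ is provided by Theorem \ref{t:bad}. Other values occur in \eqref{eq:spectrum} only if $g\geq2$. Each of them can be written as $r=k+l$ with
\begin{equation} \label{eq:kl}
a<k\leq m,\qquad kb/a\leq l\leq n.
\end{equation}
To see this, start from $(a+1,\,b+\lceil b/a\rceil)$, increase $l$ up to $n$, and then increase $k$ up to $m$. Note that $k=m$ in \eqref{eq:kl} forces $l=n$, so Proposition \ref{prop:embed} is available. Put
\[ k_1=k-a,\qquad l_1=l-b,\qquad\varkappa=\frac b{d_0}=\frac nd,\qquad\varrho=\frac{l_1}{k_1+l_1}\,. \]
Then $k_1,l_1\geq1$, $l_1/k_1\geq b/a$ and $\varkappa\leq\varrho<1$.

We construct functions $P_1,\ldots,P_r$ for Proposition \ref{prop:DFSU}. Call the first $d_0$ of them \emph{lower}, the next $k_1$ \emph{middle}, and the last $l_1$ \emph{upper}. Thus there are $k+b$ lower and middle functions together. Let $t_\nu=K^\nu$, where $K$ is a large constant. On $[0,t_1]$, give the lower functions slope $\varkappa$ and all the others slope $\varrho$. At each $t_\nu$ the lower functions will coincide, and so will all the others. On $[t_\nu,t_{\nu+1}]$ we perform five steps.
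\begin{enumerate}
\item The lower, middle and upper functions have slopes $\varkappa$, $0$ and $1$, respectively, until the lower ones reach the middle ones. This step may be empty.
\item For a time $\nu$, the first $k+1$ functions have slope $1/(k+1)$ and all the others have slope $1$.
\item This step is omitted if $b=1$. Let $j_1=\min(k+1,b)$. The first $k+1$ functions have slope $j_1/(k+1)$, the next $b-1$ have the smaller slope $(b-j_1)/(b-1)$, and the upper ones have slope $1$. This lasts until the first $k+b$ functions coincide again.
\item Let $j_2=\min(k_1,l_1)$. The lower functions have slope $\varkappa$, the middle ones have slope $j_2/k_1>\varkappa$, and the upper ones have slope $1-j_2/l_1<j_2/k_1$. This lasts until the middle functions reach the upper ones.
\item Up to $t_{\nu+1}$, the lower functions have slope $\varkappa$ and all the others have slope $\varrho$.
\end{enumerate}
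All slopes lie in $[0,1]$ and add up to $l$, and the functions remain ordered. Step 3 takes time $O(\nu)$. Since $0\leq P_i(t)\leq t$, the first four steps take time $O(t_\nu)$, with a constant independent of $K$. So they fit into $[t_\nu,t_{\nu+1}]$ when $K$ is large.

Let us check convexity. A maximal interval on which $P_p<P_{p+1}$ is of one of three kinds.
\begin{itemize}
\item We have $p=d_0$, and the interval is disjoint from Steps 2 and 3. The slope of $P_1+\ldots+P_p$ is $b$ throughout.
\item We have $p=k+1<k+b$, and the interval consists of Steps 2 and 3. The slope is first $1$ and then $j_1$.
\item We have $p=k+b$, and the interval consists of Steps 1--4. The slope is first $b$ and then $b+j_2$.
\end{itemize}
So Proposition \ref{prop:DFSU} applies and gives a $(k,l)$-lattice $\Gamma$.

The function $P_1(t)-\varkappa t$ is constant outside Steps 2 and 3. These two steps take time $\asymp\nu$. The first $k+b$ functions coincide at the beginning and at the end of this period, and their average slope during it is $b/(k+b)<\varkappa$. Hence $P_1(t)-\varkappa t$ decreases by $\asymp\nu$ in the $\nu$-th cycle, and varies by $O(\nu)$ within it. It follows that, for large $s$,
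\begin{equation} \label{eq:log_square}
-\phi_1(\Gamma,s)\asymp(\ln s)^2.
\end{equation}
In particular, \eqref{eq:series} holds.

The lattice $\Gamma$ is totally irrational. A nonzero horizontal lattice vector would make $P_1$ bounded. A rational hyperplane containing the horizontal subspace would give $\phi_r(\Gamma,s)\geq ms-O(1)$, that is, $P_r(t)\geq t-O(1)$. However, $P_r(t_\nu)=(\varrho+o(1))t_\nu$ with $\varrho<1$.

Take $\Theta$ and $V$ from Proposition \ref{prop:embed}. By \eqref{eq:log_square}, $\omega(\Theta)=m/n$. It remains to show that $V_\Theta$ is the whole of $V$. Let $(k',l')$ be the type of $V_\Theta$. By (A),
\[ \phi_1(\La_\Theta\cap V_\Theta,s)=P_1(ds)-ns+O(1). \]
During Step 2, the main term on the right is affine, on an interval of length $\nu/d$, with slope
\[ \frac d{k+1}-n=m-\frac k{k+1}\,d. \]
Lemma \ref{l:slope}, applied to $V_\Theta$, gives $k/(k+1)=j/p$ with $j\leq k'$. The fraction $k/(k+1)$ is reduced, so $k'\geq k$. Thus $V_\Theta$ contains $V\cap H$. Since $\Gamma$ is totally irrational, $V_\Theta=V$, and $R(\Theta)=r$. \qed

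\subsection{Arbitrary totally irrational matrices}

It remains to prove Theorem \ref{t:all}. If $R(\Theta)=2$, then $V_\Theta$ has type $(1,1)$. If $m=n=2$ and $R(\Theta)=3$, then it has type $(1,2)$. So the stated restrictions follow from Proposition \ref{prop:line}. The value $d$ is provided by Theorem \ref{t:exponent}, and the value $2$ for $m=n$ by Theorem \ref{t:bad}. The following two cases cover all the other values.

\emph{Case 1: $m<n$ and $2\leq r\leq n+1$.} Put $l=r-1$ and fix $\gamma\in(m/n,1)$. There is a totally irrational $l\times1$ matrix $\Xi$ for which the system $0<X\leq t$, $Y\leq t^{-\gamma}$ is solvable for all large $t$. For $l=1$ this is Dirichlet's theorem, and for $l\geq2$ it is a theorem of Jarn\'{\i}k \cite{jarnik} (see also \cite[Section 2]{mosh_irrational}). Since $\gamma>m/n$, we have $\phi_1(\La_\Xi,s)\leq-cs$ for some $c>0$ and all large $s$. Apply Proposition \ref{prop:embed} to $\La_\Xi$. The space $V_\Theta\subseteq V$ meets $H$ nontrivially, so it contains the line $V\cap H$. By total irrationality, $V_\Theta=V$.

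\emph{Case 2: $m\geq3$ and $3\leq r\leq d-1$.} Write $r=k+l$ with $2\leq k<m$ and $1\leq l\leq n$. We use a variant of Khintchine's construction of singular systems \cite{khintchine}. Let $W_1,W_2,\ldots$ be a list of the rational hyperplanes of $\R^r$ in which each appears infinitely often.

We construct primitive points $\vec z_\nu=(\vec x_\nu,\vec y_\nu)\in\Z^r\setminus W_\nu$ with $0<|\vec x_1|<|\vec x_2|<\ldots$, numbers $s_\nu\geq\nu$, and nested closed balls $\mathcal B_\nu$ of $l\times k$ matrices. The centre of $\mathcal B_\nu$ will lie in the affine space $\mathcal A_\nu=\{\Xi\mid\Xi\vec x_\nu=\vec y_\nu\}$, and every $\Xi\in\mathcal B_\nu$ will satisfy two conditions:
\begin{itemize}
\item[(i)] each $\vec w\in\La_\Xi$ not proportional to $\vec z_\nu$ has $\|\vec w\|_{s_\nu}>\nu\|\vec z_\nu\|_{s_\nu}$;
\item[(ii)] if $\nu\geq2$, then $|\Xi\vec x_{\nu-1}-\vec y_{\nu-1}|<|\vec x_\nu|^{-2m}$.
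\end{itemize}
For almost every $\Xi\in\mathcal A_\nu$, the only horizontal points of $\La_\Xi$ are the multiples of $\vec z_\nu$. For such a $\Xi$, condition (i) holds with any large enough $s_\nu$, and for a fixed $s_\nu$ it is an open condition. This starts the construction from any admissible $\vec z_1$.

Suppose that $\mathcal B_\nu$ is chosen. Since $k\geq2$, there is a rational $\Xi'\in\mathcal A_\nu$ in the interior of $\mathcal B_\nu$ whose graph is not contained in $W_{\nu+1}$. On this graph choose a primitive point $\vec z_{\nu+1}\notin W_{\nu+1}$ with $|\vec x_{\nu+1}|>|\vec x_\nu|$. Then $\Xi'\in\mathcal A_\nu\cap\mathcal A_{\nu+1}$, so (ii) for the index $\nu+1$ holds near $\Xi'$. Take for $\mathcal B_{\nu+1}$ a small ball around a typical point of $\mathcal A_{\nu+1}$ close to $\Xi'$.

Let $\Xi$ belong to all the balls. By (i), $\La_\Xi$ has no nonzero horizontal point. By (ii), $Y(\vec z_\nu)\to0$. If the graph of $\Xi$ lay in a rational hyperplane, then $Y$ would be bounded away from zero on the integer points outside it, and these include infinitely many $\vec z_\nu$. So $\La_\Xi$ is totally irrational. Condition (ii) also shows that the system $0<X\leq t$, $Y\leq t^{-2m}$ is solvable for all large $t$, and this gives \eqref{eq:series} as in Case 1.

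Apply Proposition \ref{prop:embed} to $\La_\Xi$. By (i), for large $\nu$ the image of $\vec z_\nu$ is, up to sign, the only shortest vector of $\La_\Theta$ at the moment $s_\nu$. By (A) it lies in $V_\Theta$. Hence $V_\Theta$ lies in no rational hyperplane of $V$, and $R(\Theta)=r$. \qed

\end{document}
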